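# Cyclic Proofs for Nested and Labeled Sequents: Cycle Recognition and Unraveling with Returns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon and Zenger asked when the correspondence between non-wellfounded and cyclic proofs extends from linear nested sequents to nested and labeled sequents. We answer this question using *cyclic proofs with returns*, in which a cycle may hand information back to an earlier part of the sequent. In any labeled calculus with a parity trace condition, a sequent has such a proof exactly when it has a non-wellfounded proof of finite width. Finite width is automatic for guarded rules, and hence for nested rules that act on one component or one edge. This yields cut-free finitary systems for the two-way modal μ-calculus over every regular grammar logic, and for guarded fixpoint logic without equality. We also show that analytic cuts cannot replace returns, and that effective cycle recognition fails for sequents shaped by any bounded-degree graph of unbounded tree-width. For Cayley graphs, it is possible exactly when the group is virtually free.

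## 1 Introduction

A non-wellfounded proof is an infinite derivation in which every infinite branch exhibits an impossible descent. Such proofs provide cut-free calculi for many logics with fixed points, but they serve as certificates only when they have a finite description. For propositional Gentzen calculi with the subformula property, only finitely many sequents can occur. Proof-search is then a finite game, whose winning strategies can be drawn as cyclic proofs [17].

Nested and labeled sequents arrange formulae in a tree or a graph, and they grow without bound. Lyon and Zenger [15] recently treated linear nested sequents for LTL. They distinguished *cycle recognition*, the passage from non-wellfounded to cyclic proofs, from *unraveling*, the passage back. Their solution uses the fact that information in LTL travels only forward, so that earlier components become inert. They asked whether, and under what conditions, both passages are possible for nested and labeled sequents.

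The obstacle is that information may also travel backward, as it does with converse modalities or symmetric relations. No component is then inert, and a trace may descend arbitrarily far before coming back.

Our first contribution is a general correspondence (Corollary 4.7). We allow a cyclic proof to open a new part of the sequent, work there, and then discard that part while keeping what was learned about the old labels. These proofs unravel using only the original rules and weakening. They prove exactly the sequents that have non-wellfounded proofs of finite *width*, where width measures how far the labels are from growing as a tree.

Our second contribution is cut-free completeness, with proofs of at most exponential size, for the two-way μ-calculus over regular grammar logics. We also obtain cut-free completeness for guarded fixpoint logic. To our knowledge, no cut-free finitary calculus was known for the full two-way μ-calculus.

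Our third contribution is a set of limits. Ordinary cycles are incomplete even with analytic cut (Theorem 6.1). On bounded-degree shapes of unbounded tree-width, no effective notion of cyclic proof is complete (Theorem 6.4).

**Two-Way Logics and Related Systems.** The logics above are known to be decidable [4, 8, 24]. The existing cyclic calculi for the two-way μ-calculus and its alternation-free fragment use cut, together with ordinal variables [1] or trace atoms [11, 20]. Analytic cut is also used for common knowledge over S5 [21].

Discarding a successor and restarting with more information is an established idea. It appears in cut-free tableaux for converse PDL [7], in linear nested sequents for tense logic [6], and in the one-pass chase for guarded Horn rules [2]. Our game adapts Walukiewicz's reduction of pushdown games [25] (see also [14]). Our records are related to Vardi's annotations [24] and to size-change graphs [13]. The main new step is Lemma 4.4, which shows that discarding remains harmless for arbitrary parity traces, even though a branching rule may be resolved differently on each visit. Theorem 6.4 is in the tradition of Seese [22] and of Bonatti and Peron [3].

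**Outline of Paper.** Section 2 defines labeled calculi, and Section 3 their non-wellfounded and cyclic proofs. Section 4 proves the correspondence, Section 5 applies it, and Section 6 establishes its limits. Section 7 concludes.

## 2 Logical Preliminaries: Labeled Calculi

Fix finitely many predicates and an infinite set of *labels* that includes the positive integers. A *formula* is a predicate applied to labels. It is *over* $I$ if all its labels belong to $I$. A *sequent* is a finite set of formulae, and $\Gamma|I$ denotes the formulae of $\Gamma$ over $I$. We read sequents as assumptions to be refuted. Two-sided sequents are represented by taking two copies of each predicate.

A *link* is a triple $(\alpha,n,\beta)$ consisting of two formulae and a *priority* $n\in\mathbb N$. For sets of links, put
$$\mathrm{id}_\Gamma=\{(\alpha,0,\alpha)\mid\alpha\in\Gamma\},\qquad L\cdot L'=\{(\alpha,\max(n,n'),\gamma)\mid(\alpha,n,\beta)\in L,\ (\beta,n',\gamma)\in L'\}.$$
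The set $L|I$ consists of the links of $L$ with both formulae over $I$. The *summary* of a finite path of links is the link formed by its first formula, its greatest priority (0 for an empty path), and its last formula. An infinite path is *progressing* if the greatest priority occurring infinitely often is odd.

**Definition 2.1.** A *rule* has the form
$$\Theta\ \Rightarrow\ (\Theta_1,L_1)\mid\cdots\mid(\Theta_r,L_r),$$
where $\Theta$ and the $\Theta_i$ are sequents and $L_i$ is a finite set of links from $\Theta$ to $\Theta_i$. The pairs on the right are its *alternatives*. The labels of $\Theta$ are its *parameters*, and its other labels are *fresh*. Every rule is either *static*, with no fresh labels, or an *expansion*, with fresh labels and $r=1$. It is *initial* if $r=0$, and *guarded* if one formula of $\Theta$ contains all parameters. A *calculus* is a finite set of rules, and is guarded if they all are.

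An *instance* substitutes arbitrary labels for the parameters and distinct other labels for the fresh ones. It is *applicable* to $\Gamma$ if $\Theta\subseteq\Gamma$, and its premises are then the sequents $\Gamma\cup\Theta_i$. A rule that deletes its principal formula is a rule of this kind followed by weakening. We consider only priorities up to the largest one in the calculus.

A nested sequent is a labeled sequent whose relational formulae form a tree. Nested rules that add formulae within one component, add formulae along one edge, or create a child are guarded.

**The two-way μ-calculus.** Let each modal index $a$ have a converse $\bar a$. Modal formulae are built from literals, $\top$, $\bot$ and variables by $\wedge,\vee,\langle a\rangle,[a],\mu,\nu$. Each variable $Z$ is bound once, in a subformula $\eta Z.A_Z$. It has a positive priority $\Omega(Z)$, which is odd for $\mu$, even for $\nu$, and larger for outer binders. We use the usual evaluation game between Verifier and Falsifier. Verifier loses an infinite play if the greatest priority unfolded infinitely often is odd. The game is positionally determined [5].

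A *grammar* is a finite set of productions $a\to b_1\cdots b_n$, closed under passing to $\bar a\to\bar b_n\cdots\bar b_1$. Its frames satisfy $R_{\bar a}=R_a^{-1}$ and $R_{b_1};\cdots;R_{b_n}\subseteq R_a$. Let $\mathcal L(a)$ be the set of words derivable from $a$, including $a$ itself. The grammar is *regular* if each $\mathcal L(a)$ is regular. Examples include the multimodal and tense versions of K, KB, K4, K5, S4 and S5 [4].

For a regular grammar, fix an automaton that accepts $\mathcal L(a)$ from a state $q_a$. For a given sentence, take binary predicates $R_a$, and unary predicates $x:A$ and $x:[q]A$ for its subformulae $A$ and the states $q$. The rules are standard (cf. [23]):

| Trigger | Alternatives |
|---|---|
| $x:p,\ x:\neg p$ or $x:\bot$ | none |
| $x:A\wedge C$ | $x:A,\ x:C$ |
| $x:A\vee C$ | $x:A$ or $x:C$ |
| $x:\eta Z.A_Z$ | $x:Z$ |
| $x:Z$ | $x:A_Z$ |
| $x:\langle a\rangle A$ | $R_a(x,y),\ y:A$, with $y$ fresh |
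| $R_a(x,y)$ | $R_{\bar a}(y,x)$ |
| $x:[a]A$ | $x:[q_a]A$ |
| $x:[q]A$, with $q$ accepting | $x:A$ |
| $R_b(x,y),\ x:[q]A$, with $q\xrightarrow{b}q'$ | $y:[q']A$ |

The unary formula of the trigger is linked to each added unary formula. The priority is $\Omega(Z)$ in the rule for $x:Z$ and 0 elsewhere. All these rules are guarded.

## 3 Labeled Sequent Proofs

This section introduces the two kinds of proof, together with the notion of width that relates them.

### 3.1 Non-Wellfounded Proofs

A *derivation* is a possibly infinite tree of sequents built from rule instances and *weakening*, which passes from a conclusion $\Gamma$ to a premise $\Gamma'\subseteq\Gamma$. Fresh labels must be new to the branch. The step to the $i$-th premise of a rule carries the links $\mathrm{id}_\Gamma\cup L_i$, and a weakening carries $\mathrm{id}_{\Gamma'}$. A *trace* is a path of links taken from consecutive steps. It may begin at any step.

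**Definition 3.1.** A *non-wellfounded proof* is a derivation in which every leaf is the conclusion of an initial rule and every infinite branch has a progressing trace.

**Definition 3.2.** Suppose that each expansion step of a derivation is assigned a set of labels, its *interface*, containing its parameters. The *bag* of the step consists of its interface and its fresh labels. The bags *available* at a step are those of the earlier expansions on its branch, together with the set of labels of the end-sequent. The derivation has *width at most* $k$ if interfaces can be assigned so that:

1. every bag has at most $k$ elements;
2. the parameters of each static step lie in one available bag, as does the interface of each expansion.

Attach each new bag to an available bag containing its interface. The bags of a branch then form a tree. Since a label is fresh at most once, the bags containing any given set of labels form a connected subtree.

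**Lemma 3.3.** *In a guarded calculus, every derivation of $\Gamma$ has width at most $k$, where $k$ bounds the number of labels in $\Gamma$ and in each rule.*

*Proof.* Take the parameters of each expansion as its interface. By induction along a branch, every formula is over an available bag. Applying this to the guard gives condition 2. ∎

### 3.2 Cyclic Proofs

Cyclic proofs of width $k$ use only the labels $[k]=\{1,\dots,k\}$, and we rename end-sequents accordingly. A *state* is a pair $(B,\Gamma)$ with $B\subseteq[k]$ and $\Gamma$ over $B$.

A *call* at this state consists of an applicable expansion instance over $[k]$, with fresh labels $Y$, and an interface $I\subseteq B\setminus Y$ containing its parameters. Thus names outside the interface may be reused. There are three kinds of *transition* from $(B,\Gamma)$.

- A *rule transition* chooses an alternative of an applicable static instance. It leads to $(B,\Gamma\cup\Theta_i)$ and carries $\mathrm{id}_\Gamma\cup L_i$.
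- The *entry* of a call leads to $(I\cup Y,\ \Gamma|I\cup\Theta_1)$ and carries $\mathrm{id}_{\Gamma|I}\cup L_1$.
- A *return* of a call is given by a *result* $(\Delta,N)$, where $\Delta\supseteq\Gamma|I$ is a sequent over $I$ and $N$ is a set of links from $\Gamma|I$ to $\Delta$. It leads to $(B,\Gamma\cup\Delta)$ and carries $\mathrm{id}_\Gamma\cup N$.

Rule transitions and returns are called *level* transitions.

**Definition 3.4.** A *cyclic proof* of $\Gamma$ of width $k$ is a finite rooted multigraph whose edges are transitions. Each vertex $v$ has a state $(B_v,\Gamma_v)$ and a set of links $M_v$, its *record*. The state of the root consists of $\Gamma$ and its labels. Each vertex is of one of three kinds:

- a *rule vertex*, with an edge for each alternative of one applicable static instance;
- a *call vertex*, with the entry and some returns of one call;
- an *exit*, with no outgoing edges.

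We require the following.

1. An entry into $w$ carrying $L$ satisfies $M_w\subseteq L$. A level edge from $v$ to $w$ carrying $L$ satisfies $M_w\subseteq M_v\cdot L$.
2. No exit is reachable from the root by level edges.
3. Let $v$ be a call vertex with interface $I$. If an exit $w$ is reachable by the entry of $v$ followed by level edges, then $v$ has a return with result $(\Gamma_w|I,\ M_w|I)$.
4. Every infinite path from the root has a progressing trace.

Conditions 1–3 can be checked in polynomial time. Condition 4 is the usual decidable trace condition [13]. Without exits and returns, we have an ordinary cyclic proof.

**Example 3.5.** Use the empty grammar, let $A=\nu Z.(\neg p\wedge[\bar a]Z)$, and consider the sequent $x:p,\ x:\mu X.(A\vee\langle a\rangle X)$. Unfolding $X$ leaves two cases. The case $x:A$ closes at once. In the other case we make a call with interface $\{x\}$, creating $y$.

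The same cases arise at $y$. From $y:A$ we derive $x:Z$ and exit. From $y:\langle a\rangle X$ we make a call with interface $\{y\}$. When this returns $y:Z$, we again derive $x:Z$ and exit. The entry states soon repeat, which closes the cycle. At the root, the returned formula $x:Z$ gives $x:\neg p$. The only infinite path unfolds $X$ forever, and all records may be empty.

## 4 Correspondence between Non-Wellfounded and Cyclic Proofs

Fix a calculus, a number $k$, and a sequent $\Gamma$ over $[k]$. For cycle recognition, we define a finite game in which a win for Prover is a cyclic proof. A win for Refuter produces a tree that defeats every derivation of width at most $k$. For unraveling, we execute a cyclic proof with a stack.

### 4.1 From Non-Wellfounded Proofs to Cyclic Proofs

**Definition 4.1.** A *saturated tree* for $\Gamma$ is a tree whose nodes $t$ have states $(B_t,\Gamma_t)$ and satisfy the following.

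1. At the root, $B_t$ is the set of labels of $\Gamma$, and $\Gamma\subseteq\Gamma_t$.
2. For each static instance applicable to $\Gamma_t$, an alternative with $\Theta_i\subseteq\Gamma_t$ is *selected*.
3. For each call at $t$ there is one child $u$, with $B_u=I\cup Y$, $\Theta_1\subseteq\Gamma_u$, and $\Gamma_u|I=\Gamma_t|I$.

Its *link graph* has vertices $(t,\alpha)$ for $\alpha\in\Gamma_t$. The edges are the selected links at each node, the entry links from each node to its children, and *upward* links $\mathrm{id}_{\Gamma_t|I}$ from each child to its parent $t$. A saturated tree is an *obstruction* if its link graph has no progressing path.

**Lemma 4.2.** *If $\Gamma$ has an obstruction, then it has no non-wellfounded proof of width at most $k$.*

*Proof.* Given such a proof, we construct a branch. We assign to each available bag $B$ a node $t(B)$ and a bijection $B\to B_{t(B)}$, starting at the root. The invariant is that every formula of the current sequent over $B$ is mapped into $\Gamma_{t(B)}$.

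At a static step, choose a bag containing the parameters. The image of the instance is applicable at the corresponding node, and we follow the selected alternative. In particular, the rule is not initial. At an expansion, take the bag to which the new bag is attached. Assign to the new bag the child for the image of the call, using the same bijection on the interface. At a weakening, follow the premise.

The bags containing the labels of a formula are connected, and adjacent nodes agree on their interface. Hence the invariant is preserved for all bags. For the same reason, any two images of a formula are joined by a path of priority-0 links.

The branch is infinite, so it has a progressing trace. This trace induces a path in the link graph with the same sequence of nonzero priorities, a contradiction. ∎

**The game.** A *position* consists of a state $(B,\Delta)$, a record $M$, and possibly an *obligation* $(I,\Delta_0,S)$, where $S$ is a set of links. A result $(\Delta',N)$ is *new* for this obligation if $\Delta'\neq\Delta_0$ or $N\not\subseteq S$. The position is *final* if it has an obligation for which $(\Delta|I,M|I)$ is new.

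Play starts from $\Gamma$ and its labels, with an empty record and no obligation. Prover wins at a final position. Elsewhere she has two kinds of move.

- She may play an applicable static instance. Refuter then chooses a rule transition for it.
- She may play a call with interface $I$, together with a set $S$ of links on $\Delta|I$. Refuter then chooses either the entry, or a return whose result is new for $(I,\Delta|I,S)$.

A level transition carrying $L$ replaces $M$ by $M\cdot L$ and preserves the obligation. An entry carrying $L$ sets the record to $L$ and the obligation to $(I,\Delta|I,S)$. Thus, after an entry, the record contains exactly the summaries of the traces that begin with the latest entry.

A player who cannot move loses. Prover wins an infinite play if it has a progressing trace.

Suppose that Refuter has a winning strategy $\sigma$. A *history* is a finite play consistent with $\sigma$ that ends in a position. That position is never final. Write $h\le g$ if the history $g$ extends $h$ by level transitions only.

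**Lemma 4.3 (Stabilization).** *For every history $h$ there are histories $h\le g\le g^+$ and a set of links $E$ with the following properties.*

1. *All histories $g'\ge g$ end in the same state $(B,\Delta)$, and their transitions after $g$ carry subsets of $E$. Moreover, $\mathrm{id}_\Delta\subseteq E$ and $E\cdot E\subseteq E$.*
2. *For every $g'\ge g$ and $e\in E$, there is $g''\ge g'$ such that $e$ is the summary of a trace from $g'$ to $g''$.*
3. *Every $e\in E$ is the summary of a trace from $g$ to $g^+$.*

*Proof.* Sequents increase along $\le$, so some extension of $h$ has a sequent $\Delta$ that cannot increase further. For each later history $g$, let $D(g)$ contain $\mathrm{id}_\Delta$ and all links carried after $g$ in any $g'\ge g$. These finite sets decrease along $\le$. Choose $g$ with $D(g)$ minimal, and let $E$ be its closure under composition. This gives 1.

For every $g'\ge g$ we have $D(g')=D(g)$. Hence every non-identity link of $D(g)$ can be made to occur again after $g'$. A trace can wait for that occurrence, since each level transition carries $\mathrm{id}_\Delta$. Doing this successively for the factors of $e$ gives 2.

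Applying 2 successively to all members of $E$ gives $g^+$. Each trace waits before and after its own segment. ∎

**Lemma 4.4.** *If Refuter has a winning strategy, then $\Gamma$ has an obstruction.*

*Proof.* We build a tree, assigning to each node $t$ a triple $g_t,g_t^+,E_t$ as in Lemma 4.3. Its state is the last state of $g_t$. For the root, we stabilize the initial history.

For each static instance applicable at $t$, select the alternative that $\sigma$ chooses at $g_t$. One exists because $\sigma$ is winning. By property 1, its formulae lie in $\Gamma_t$ and its links lie in $E_t$.

For each call at $t$, let Prover play it at $g_t^+$ with $S=E_t|I$. By property 1, any return chosen by $\sigma$ would have result $(\Gamma_t|I,N)$ with $N\subseteq S$. Such a result is not new, so $\sigma$ chooses the entry. Stabilize the resulting history to obtain the child $u$. Let $M_u$ be the record at $g_u^+$. Since that position is not final,
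$$\Gamma_u|I=\Gamma_t|I\qquad\text{and}\qquad M_u|I\subseteq E_t.\tag{1}$$
The tree is therefore saturated. If $K_u$ is the set of entry links into $u$, then property 3 gives
$$K_u\cdot E_u\subseteq M_u.\tag{2}$$

*Claim. A finite path of the link graph that begins and ends at $t$, and stays in the subtree of $t$, has its summary in $E_t$.*

We use induction on the length of the path. Cut it at its visits to $t$. Each piece is either a selected link at $t$, which belongs to $E_t$, or an excursion into the subtree of a child $u$. An excursion consists of an entry link, a shorter path from $u$ to $u$, and an upward link. By the induction hypothesis and (2), its first two parts have a summary in $M_u$. Both formulae of this summary are over $I$, so it belongs to $E_t$ by (1). The upward link does not change the summary. Closure under composition proves the claim.

Suppose now that the link graph has a progressing path.

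*Case 1: some node is visited infinitely often.* Let $t$ be such a node of least depth. A suffix of the path stays in the subtree of $t$. Cutting it at its visits to $t$ gives a progressing sequence of summaries, all in $E_t$. By property 2, Prover can realize these consecutively, starting at $g_t$. Infinitely many have nonzero priority, so the resulting play is infinite. It is consistent with $\sigma$ and has a progressing trace, a contradiction.

*Case 2: every node is visited finitely often.* Let $t_0$ be a visited node of least depth. After its last visit to $t_0$, the path stays in the subtree of one child $t_1$. Continuing in this way gives a branch $t_0,t_1,\dots$ of the tree.

Between its last visits to $t_i$ and $t_{i+1}$, the path takes an entry link and then follows a path to which the claim applies. By (2), the summary of this segment lies in $M_{t_{i+1}}$. It is therefore realized by a trace from $g_{t_i}^+$ to $g_{t_{i+1}}^+$. These histories extend one another. Their union is a play consistent with $\sigma$ that has a progressing trace, again a contradiction. ∎

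Let $n\ge k$ bound the size of a list of all formulae and rule instances over $[k]$, with priorities written in unary.

**Theorem 4.5 (Cycle Recognition).** *If $\Gamma$ has a non-wellfounded proof of width at most $k$, then it has a cyclic proof of width $k$. Such a proof can be computed from $\Gamma$, $k$ and the calculus in time $2^{n^{O(1)}}$.*

*Proof.* The game has $2^{n^{O(1)}}$ positions and moves. A Büchi automaton with $O(n^2)$ states recognizes the sequences of link sets that have a progressing trace. It guesses the trace, its eventual greatest priority, and a point after which nothing greater occurs.

Determinization gives a parity automaton with $2^{n^{O(1)}}$ states and polynomially many priorities [18]. Its product with the game is a finite parity game. This is positionally determined [5] and can be solved within the stated time. By Lemmas 4.2 and 4.4, Prover wins.

Take the positions of the product reachable under her positional strategy, with all of Refuter's responses as edges. Declare the final positions to be exits. Condition 1 of Definition 3.4 holds by the updating of records. Condition 2 holds because there is no obligation before the first entry.

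For condition 3, an exit reached by the entry of $v$ and level edges has the obligation set at $v$. Its result is new, so the corresponding return is one of Refuter's responses at $v$. Condition 4 holds because the strategy is winning. ∎

### 4.2 From Cyclic Proofs to Non-Wellfounded Proofs

A return edge adds formulae without applying a rule. We now show that the called part of the proof always derives them.

**Theorem 4.6 (Unraveling).** *Every cyclic proof of width $k$ unravels into a computable non-wellfounded proof of the same sequent of width at most $k$.*

*Proof.* Each node of the unraveling has a stack $(v_0,f_0),\dots,(v_\ell,f_\ell)$. Here $v_0,\dots,v_{\ell-1}$ are call vertices, and $f_j$ is an injective renaming of $B_{v_j}$. The sequent of the node is $\bigcup_j f_j(\Gamma_{v_j})$. We start with the root and the identity renaming, and distinguish three cases.

*Rule vertex.* Apply the renamed instance. In each premise, replace $v_\ell$ by the corresponding successor.

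*Call vertex.* Apply the renamed expansion with labels new to the branch. Push the target of the entry. Its renaming agrees with $f_\ell$ on the interface and sends the fresh labels to the new ones.

*Exit.* By construction, $v_0$ is reachable from the root by level edges, and $v_{j+1}$ is reachable by the entry of $v_j$ followed by level edges. Condition 2 therefore gives $\ell>0$. Pop $v_\ell$, and replace $v_{\ell-1}$ by the target of the return supplied by condition 3. The returned formulae already occur in $f_\ell(\Gamma_{v_\ell})$, so this step is a weakening.

This defines a derivation whose leaves are initial. The bags $f_j(B_{v_j})$ show that its width is at most $k$.

Consider an infinite branch. Call a segment *completed* if it runs from a push to the matching pop. We claim that every link of the return edge used at that pop is the summary of a trace along the segment.

We use induction on the length of the segment. Replace the maximal completed segments strictly inside it by their return edges. What remains is an entry followed by a level path to an exit $w$. By condition 1, every link of $M_w$ is the summary of a trace on this path. By the induction hypothesis, it is then the summary of a trace on the segment. The identity links of the return are realized because no formula of the caller is deleted. This proves the claim.

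Finally, replace all maximal completed segments of the branch by their return edges. The result is an infinite path from the root of the cyclic proof. It has a progressing trace by condition 4, and the claim expands this into a progressing trace of the branch. ∎

Together with Lemma 3.3, the two theorems give the correspondence.

**Corollary 4.7.** *In every calculus, a sequent has a cyclic proof of width $k$ iff it has a non-wellfounded proof of width at most $k$. In a guarded calculus, cyclic and non-wellfounded proofs derive the same sequents.*

## 5 Soundness and Completeness for Two-Way Logics

It remains to connect the rules of Section 2 with their semantics. The argument is the familiar one from [17]. A derivation is *fair* if it deletes no formulae and, on each infinite branch, applies every applicable instance infinitely often, with new fresh labels each time. Fair derivations whose leaves are all initial exist by dovetailing, using trivial weakenings when no rule applies.

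**Lemma 5.1.** *For a regular grammar and a sentence $A$, the sequent $x:A$ has a non-wellfounded proof iff $A$ is unsatisfiable on the frames of the grammar.*

*Proof.* Suppose that $A$ holds at a world and that $x:A$ has a proof. Fix a positional strategy for Verifier that wins from all her winning positions. We follow a branch, interpreting labels as worlds and using her strategy at disjunctions and diamonds. The following remain true:

- the relational formulae hold;
- each $y:C$ is a winning position;
- for each $y:[q]C$, she wins $C$ at the end of every path from $y$ accepted from $q$.

The last property holds on introduction because a path labeled in $\mathcal L(a)$ gives an $R_a$-edge. No initial rule can occur, so the branch has a progressing trace. Omitting its waiting steps and automaton formulae gives a play that follows her strategy from a winning position and that she loses. This is impossible.

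Conversely, if there is no proof, a fair derivation has an infinite branch without a progressing trace. Take its labels as worlds, and let $p$ hold at $y$ iff $y:p$ occurs. Let $R_a$ join two labels iff some path of relational formulae between them is labeled in $\mathcal L(a)$. This is a frame of the grammar.

Verifier plays while following a trace along the branch. At a disjunction or diamond she waits for the next application of its rule and copies the outcome. By fairness, every other move can also be followed by the trace. For a move along $R_a$, it follows an accepting run of the automaton. She thus wins every infinite play. She also wins every finite play, since no initial rule ever becomes applicable. ∎

**Theorem 5.2.** *For every regular grammar, a sentence $A$ of the two-way μ-calculus is valid iff $x:\neg A$, in negation normal form, has a cut-free cyclic proof. The proof can be chosen of width 2 and size $2^{|A|^{O(1)}}$.*

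*Proof.* Apply Lemma 5.1 and Corollary 4.7. The rules have at most two labels and polynomially many instances over $[2]$, so Theorem 4.5 gives the bound. ∎

In particular, this covers common knowledge over multi-agent S5.

The same method applies to guarded fixpoint logic without equality [8]. For a sentence in negation normal form, use its relation symbols as predicates, and add a predicate for each other subformula, with the free variables as arguments. The Boolean, fixed-point and initial rules are as before, with tuples in place of single labels. The formula $\exists\bar y\,(R(\bar x,\bar y)\wedge C)$ triggers an expansion adding $R(\bar x,\bar y)$ and $C$. The formulae $\forall\bar y\,(R(\bar x,\bar y)\to C)$ and $R(\bar x,\bar y)$ together trigger a static rule adding $C$. In both cases the quantified formula is linked to $C$ with priority 0.

**Corollary 5.3.** *An equality-free sentence of guarded fixpoint logic is unsatisfiable iff it has a cut-free cyclic proof in this calculus.*

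*Proof.* The rules are guarded and follow the moves of the evaluation game, which is again a parity game. The proof of Lemma 5.1 applies, with each relation interpreted by the relational formulae on the branch. If there are no labels, add one isolated element. Now use Corollary 4.7. ∎

## 6 Limits of Cycle Recognition

We show that both returns and some restriction on the shape of sequents are needed.

### 6.1 Cycles without Returns

An ordinary cyclic proof, whose buds repeat their companions up to renaming, unravels into a proof with boundedly many labels per sequent. The same holds for cycles in the style of [15], once inert components are weakened away.

Extend the rules for the empty grammar by *analytic cut*. This branches into $y:C$ and $y:\neg C$, where $y$ occurs in the current sequent and $C$ is a subformula of the end-sequent. Variables stand for their fixed points, and the rules for the negated formulae are added as well.

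**Theorem 6.1.** *The sequent*
$$x_0:r,\quad x_0:\mu X.\bigl(\langle a\rangle X\vee\nu Z.((\neg r\vee X)\wedge[\bar a]Z)\bigr)$$
*has a cut-free cyclic proof with returns. It has no non-wellfounded proof with boundedly many labels per sequent, even with analytic cut.*

*Proof.* To win the evaluation game, Verifier must eventually choose the $\nu$-disjunct. Falsifier then retraces her steps to the starting world and forces $X$ again. Thus the sequent is unsatisfiable, and Section 5 gives a cyclic proof.

Suppose a proof has at most $k\ge1$ labels per sequent. Give $x_0$ depth 0, and give each fresh label depth one greater than its parent. Choose a branch as follows.

- At the outer disjunction, choose $\langle a\rangle X$ iff the depth is less than $k$.
- At $\neg r\vee X$, choose $X$ iff the label is $x_0$.
- At a cut on a literal, choose $r$ at $x_0$ and $\neg r$ elsewhere.
- At any other cut, choose $C$.

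No initial rule becomes applicable, so the branch has a progressing trace. This trace unfolds $X$ infinitely often. After $X$ at depth less than $k$, its next $X$ is at a child. Hence it reaches $X$ at some label $y$ of depth at least $k$.

From there it can reach another $X$ only by passing through every ancestor of $y$ back to $x_0$. These ancestors were created before $y$, and a label that has disappeared cannot reappear. So at least $k+1$ labels are present while the trace is at $y$, a contradiction. ∎

### 6.2 Sequents That Are Not Tree-Like

Any system of effectively checkable finite proofs has a recursively enumerable (r.e.) set of theorems. The following observation is a version of the folklore undecidability of PDL with context-free programs. It shows that Theorem 5.2 cannot extend to all grammars.

**Proposition 6.2.** *For some grammar, the valid sentences are not r.e.*

*Proof.* The words over an alphabet $\Sigma$ that do not encode halting computations of a fixed universal machine form a context-free language $K$ [9]. Take a grammar for $K$ with start symbol $s$, and add the converse productions. For $w\in\Sigma^*$, the sentence
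$$[s]p\to[w]\,\nu Z.\Bigl(p\wedge\bigwedge_{a\in\Sigma}[a]Z\Bigr)$$
is valid if $w\Sigma^*\subseteq K$. If $wv\notin K$, it fails on the least frame generated by a path labeled $wv$, with $p$ false only at the end. Taking $w$ to be an initial configuration followed by a separator reduces non-halting to validity. ∎

We now turn to a general obstruction. A *shape* is a connected rooted graph $G$ whose edges are given by finitely many named partial injections and their inverses. Lines, finitely ranked trees and grids are examples. Its *diagram* consists of formulae for its edges, and a unary formula at each vertex recording whether it is the root and which edges it has.

For a guarded calculus $\mathcal C$ without expansions, a *$G$-proof* is a non-wellfounded proof whose end-sequent is this possibly infinite diagram. Call a set of formulae containing the diagram *consistent* if an alternative contained in the set can be selected for each applicable instance, so that the selected links have no progressing path.

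**Lemma 6.3.** *$\mathcal C$ has a $G$-proof iff there is no consistent set.*

*Proof.* Following the selections of a consistent set through a proof would give an infinite branch without a progressing trace.

Conversely, if there is no proof, a fair derivation has such a branch. Take the union of its sequents. For each applicable instance, select an alternative taken infinitely often. Every path of selected links is followed by a trace that waits for the next occurrence of each link. Hence no such path is progressing. ∎

**Theorem 6.4.** *Let $G$ be a shape whose finite subgraphs have unbounded tree-width. Then the set of guarded calculi without expansions that have a $G$-proof is not r.e.*

*Proof.* Given an instance $(u_i,v_i)_{i\le m}$ of Post's correspondence problem with nonempty words, we construct a calculus that has a consistent set iff the instance has a solution.

Take a negative copy $a^-$ and a positive copy $a^+$ of each letter. Fix a finite automaton accepting the nonempty concatenations of the words $u_i^-v_i^+$, with blanks inserted anywhere.

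*Local conditions.* Place three *points* over each vertex of $G$, on tracks 0, 1 and 2. A *decoration* consists of tags on the points and two partial injections $s,c$. Each injection moves a point to one over the same or an adjacent vertex. We require the following.

- Some points are tagged as *spine* points, and $s$ joins only these. The root on track 0 is a spine point, and is the only one without an $s$-predecessor.
- Spine points carry signed letters or blanks, together with a run of the automaton along $s$. The run starts at the root on track 0 and accepts wherever $s$ ends.
- The points at which a $c$-path begins are exactly the negative spine points. Those at which one ends are exactly the positive spine points. All points of a $c$-path are tagged with one letter, which agrees with the signed letters at its ends.

The data over one vertex, including the directions of predecessors and successors, range over a finite set of colors. A guarded branching rule chooses a color. Guarded initial rules exclude two colors at one vertex and incompatible colors along an edge.

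*Trace conditions.* Introduce a unary predicate for each track and each of the following modes, and a rule adding all of them at every vertex. Each step below is a link of a guarded rule with one alternative.

- Four modes follow $s$, $s^{-1}$, $c$ and $c^{-1}$, respectively, with priority 1.
- Two modes, $-$ and $+$, each follow $s$ with priority 1.
- At a negative point, mode $-$ may traverse its $c$-path forward and arrive in mode $+$. At a positive point, mode $+$ may traverse its $c$-path backward and arrive in mode $-$. These traversals use two auxiliary modes and priority 0.

The first four modes have no progressing path iff all orbits of $s$ and $c$ are finite paths. In that case the spine is a single finite path. Its $c$-paths give a letter-preserving bijection $f$ from negative to positive points.

The remaining modes then have no progressing path iff $f$ preserves order. Indeed, if $p<q$ and $f(q)<f(p)$, there is a cycle through $p,q,f(q),f(p)$ containing priority 1. If $f$ preserves order, number the $c$-paths in that order. A walk traverses them with nondecreasing numbers, and the number increases whenever an $s$-step intervenes. Since the spine is finite, the walk takes only finitely many $s$-steps.

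Thus a consistent set yields an accepted word whose negative and positive parts agree, which is a solution.

*Embedding a solution.* Given a solution, form a path spelling the corresponding signed word. Join its $j$-th negative and $j$-th positive positions by an edge. This graph has degree at most 3. Draw it in the plane in general position, and replace each crossing by a short segment shared by the two crossing edges. The result is a planar graph of degree at most 3.

Every graph of sufficiently large tree-width contains this graph as a minor [19], and hence, because of the degree bound, as a subdivision. We therefore obtain the spine and the $c$-paths in $G$, using each vertex at most twice. Separate these uses by tracks 1 and 2. Connect the root to the beginning of the spine by a blank path on track 0. This decoration gives a consistent set.

By Lemma 6.3, the calculus has a $G$-proof iff the instance has no solution. The set of such instances is not r.e. ∎

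For homogeneous shapes, the positive and negative results meet.

**Corollary 6.5.** *Let $G$ be a Cayley graph of a finitely generated group. If the group is virtually free, there are finitely many guarded expansion rules $\mathcal E$ and a sequent $\Gamma$ such that $\mathcal C$ has a $G$-proof iff $\Gamma$ has a cyclic proof in $\mathcal C\cup\mathcal E$. Otherwise, no effective notion of finite proof captures the existence of $G$-proofs.*

*Proof.* If the group is not virtually free, its Cayley graph has unbounded tree-width [12], and Theorem 6.4 applies.

Otherwise, call a connected component of the vertices at distance at least $j$ from the root a *cone*. Its *frontier* consists of its vertices at distance $j$. There are finitely many cones up to isomorphisms preserving edge names and frontiers [16].

Introduce a new predicate for the frontier of each type of cone. For each immediate subcone, add an expansion rule without links, triggered by this predicate. It creates the next frontier with its predicate and its part of the diagram, including the edges to the old frontier. Let $\Gamma$ describe the root.

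A $G$-proof can be replayed from $\Gamma$ by omitting its weakenings and creating each frontier when first needed. Conversely, a consistent set guides a branch through any proof of $\Gamma$, with each label read as the vertex it describes. That branch would be infinite and have no progressing trace. By Lemma 6.3, a $G$-proof therefore exists iff $\Gamma$ has a non-wellfounded proof. Corollary 4.7 completes the argument. ∎

## 7 Concluding Remarks

Three questions remain open. First, Theorem 4.5 computes a cyclic proof from the end-sequent, without preserving the order of inferences in the given proof. A transformation by local rule permutations could be useful for cut-elimination. Second, we have not classified the non-regular grammars that admit a complete finitary calculus, nor treated rules that move or copy whole subtrees. Third, our proofs preserve the polarity of subformulae. This suggests extending the interpolation methods of [10, 11] to Lyndon interpolation for two-way fixed-point logics.
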